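\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\La}{\Lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
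\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Necessary and sufficient conditions for Volterra-type Ornstein-Uhlenbeck equations in space and time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the Volterra-type Ornstein-Uhlenbeck equation of Pham and Chong has a solution in its uniqueness class. The criterion is the finiteness of a deterministic integral, and it requires no moment assumption on the L\'evy basis, no further assumption on the noise propagation function and no weight function. We derive sharp conditions on the spatial decay of the drift measure and identify the noises for which these can be stated without the resolvent. We also characterize convergence in distribution as time tends to infinity and the existence of strictly stationary solutions. Examples show that existence of the integral in the solution formula does not imply solvability, and that the restriction to a uniqueness class cannot be removed in general.
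\end{abstract}

\noindent{\em AMS 2020 Subject Classifications:} primary: 60H20, 60G60, 60G10; secondary: 60E07, 60G52, 60H05

\smallskip
\noindent{\em Keywords:} ambit field, heavy tails, L\'evy basis, resolvent, stationary solution, stochastic Fubini theorem, stochastic Volterra equation

\section{Introduction}

For the Langevin equation
\[ \dd X(t)=-\lambda X(t)\,\dd t+\dd L(t) \]
driven by a L\'evy process $L$, the admissible noises are completely known. The equation can be solved for every $L$, and for $\lambda>0$ it has a stationary solution precisely when $L$ has a finite logarithmic moment \cite{Wolfe}. Pham and Chong \cite{PC} introduced a counterpart in space and time, the \emph{Volterra-type Ornstein-Uhlenbeck (VOU) equation}
\begin{equation}\label{VOU}
X(t,x)=V(t,x)+\int_0^t\!\int_{\R^d}X(t-s,x-y)\,\mu(\dd s,\dd y)+\int_0^t\!\int_{\R^d}g(t-s,x-y)\,\La(\dd s,\dd y),
\end{equation}
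or $X=V+\mu*X+g*\La$ for short. Here $\La$ is a homogeneous L\'evy basis with characteristics $(b,\sigma^2,\nu)$, $\mu$ is the drift measure, $g$ the noise propagation function and $V$ a forcing term. Since space is unbounded, arbitrarily large jumps occur in every time interval, and the drift can carry them to any given site. Solvability is thus a real issue even on finite time horizons.

Let $\rho$ be the resolvent of $\mu$ and put
\begin{equation}\label{eta}
\eta:=|\mu|+|\rho|+|\mu|*|\rho|,\qquad \cL(\mu):=\{L\colon \eta*|L|<\infty\text{ a.e.}\}.
\end{equation}
Theorem~3.1 of \cite{PC} provides a unique solution with paths in $\cL(\mu)$ if, for some $\alpha\in(0,1]$ and $\beta\in[1,2]$ (with $\beta=2$ if $\sigma\ne0$),
\begin{equation}\label{PC1}
\int_\R\big(|z|^\alpha\bone_{\{|z|>1\}}+|z|^\beta\bone_{\{|z|\le1\}}\big)\,\nu(\dd z)<\infty,\qquad g\in L^\alpha_\loc\cap L^\beta_\loc,
\end{equation}
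and if, in the case $\alpha<1$, there is a submultiplicative weight $\varphi$ on $\R^d$, locally bounded and locally bounded away from zero, with
\begin{equation}\label{PC2}
\varphi^{-\alpha}\in L^1(\R^d),\qquad \varphi\mu\in M_\loc,\qquad \varphi\,(|\mu|*|g|)\in L^\infty_\loc .
\end{equation}
The subscript ``loc'' refers to time only. The authors point out that their moment condition is not necessary in general.

This article gives the exact condition. We assume only that the stochastic integral in \eqref{VOU} exists. For $V=0$ there is then a solution in $\cL(\mu)$ \emph{if and only if} the deterministic equation $k=g+\mu*k$ has a solution $k\in\cL(\mu)$ and
\begin{equation}\label{crit}
\int_0^T\!\int_{\R^d}\int_\R 1\wedge\big(\eta*(|zk|-1)_+\big)(t,x)\,\nu(\dd z)\,\dd x\,\dd t<\infty\quad\text{for all }T>0.
\end{equation}
If this fails, no forcing term independent of $\La$ produces such a solution either.

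The criterion can be evaluated. Suppose, for instance, that $g\neq0$ is bounded with compact support, and let $\mu_{j,T}$ be the $|\mu|$-mass of $[0,T]\times(j+[0,1)^d)$. For $\alpha$-stable noise with $\alpha<1$, the equation is solvable exactly when $\sum_j\mu_{j,T}^\alpha<\infty$ for all $T$. For Cauchy noise, it is solvable exactly when the entropy $\sum_j\mu_{j,T}\log_+(1/\mu_{j,T})$ is finite for all $T$. By comparison, \eqref{PC2} forces summability with the smaller exponent $\alpha/(1+\alpha)$.

Our work is related to several earlier results. Sufficient conditions for nonlinear Volterra equations with L\'evy noise are given by Chong \cite{Chong1,Chong2}. Exact conditions for stationary solutions are known for ARMA equations \cite{BLV} and, within the class of linear solutions, for spatial ARMA equations \cite{Drapatz}. The probabilistic core of our problem is the integrability of the paths of an infinitely divisible field. For stable processes, this and the interchange of integrals were settled by Samorodnitsky \cite{Sam}, see also Chapter~11 of \cite{ST} and \cite{NS}. Symmetric infinitely divisible processes are treated in \cite{BS}, and L\'evy measures on $L^p$ with $1<p<\infty$ in \cite{NR}. A Fubini theorem for centered L\'evy bases under a first moment condition is proved in \cite{BNB}, and one for mixed moving averages in \cite{GKM}. Our Proposition~\ref{key} belongs to this line of work and overlaps with it in the stable and symmetric cases. It needs neither symmetry nor moments, and it takes a simple form because homogeneity gives a uniform bound on the expected number of jumps with a large effect at any given point.

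Section~\ref{prelim} fixes notation for L\'evy bases and deterministic Volterra equations. The main result, Theorem~\ref{main}, is stated in Section~\ref{sol}, followed by criteria in terms of $\mu$ (Theorems~\ref{decay} and \ref{tail}) and by examples. Section~\ref{long} treats the long-term behavior. The proofs are collected in Section~\ref{proofs}, except for a deterministic one in Appendix~\ref{app}.

\section{Preliminaries}\label{prelim}

Let $d\geq1$, $S:=\R_+\times\R^d$ and $S_T:=[0,T]\times\R^d$. Points of $S$ are denoted by $p=(t,x)$, $u$ and $v$. Functions on $S$ are Borel measurable and are extended by zero to negative times. We write $|F|$ for the Lebesgue measure of a set $F$, and $f\ne0$ means that $f$ does not vanish almost everywhere. Constants $C$ and $C_T$ may change from line to line.

\subsection{L\'evy bases}

Let $\La$ be a homogeneous L\'evy basis on $S$, or on $\R\times\R^d$ when this is stated:
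\[ \La(\dd v)=b\,\dd v+\sigma W(\dd v)+\int_{|z|\le1}z\,(\pf-\qf)(\dd v,\dd z)+\int_{|z|>1}z\,\pf(\dd v,\dd z). \]
Here $W$ is Gaussian white noise and $\pf$ is an independent Poisson random measure with intensity $\qf=\Leb\otimes\nu$. We exclude the deterministic case $\sigma=0$, $\nu=0$. Define
\begin{gather*}
\tau(c):=(-1)\vee(c\wedge1),\qquad \theta(c):=c-\tau(c),\qquad \gamma(c):=bc+\int_\R\big(\tau(cz)-cz\bone_{\{|z|\le1\}}\big)\,\nu(\dd z),\\
m(f):=\sigma^2\int f^2\,\dd v+\int\tau(zf)^2\,\dd\qf,\qquad f^{[z]}:=|\theta(zf)|=(|zf|-1)_+ .
\end{gather*}
If $m(f)<\infty$, we can set
\begin{equation}\label{La0}
\La_0(f):=\sigma\int f\,\dd W+\int\tau(zf)\,\dd(\pf-\qf)+\int\theta(zf)\,\dd\pf .
\end{equation}
The last term is a finite sum because $\qf(|zf|>1)\le m(f)$.

\begin{Proposition}[{\cite[Theorem~2.7]{RR}}]
A function $f$ is $\La$-integrable if and only if $m(f)<\infty$ and $\gamma(f)\in L^1$.
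\end{Proposition}

In this case
\begin{equation}\label{LI}
\int f\,\dd\La=\int\gamma(f)\,\dd v+\La_0(f).
\end{equation}
For bounded $f$ with bounded support this is a rearrangement of the decomposition of $\La$. In general, apply it to $f\bone_{\{|v|\le n,\,|f|\le n\}}$ and let $n\to\infty$.

We call $f$ \emph{locally $\La$-integrable} if $f\bone_{S_T}$ is $\La$-integrable for all $T$. Then $(f*\La)(p):=\int_Sf(p-v)\,\La(\dd v)$ is defined for all $p$. We always work with measurable versions. These exist because the last term of \eqref{La0} is defined pathwise and the first two depend measurably on $p$ in $L^2(\Omega)$.

We use two standard facts about a measurable process $Z$ and a finite measure $\pi$. The law of $\int|Z|\,\dd\pi$ depends only on the finite-dimensional distributions of $Z$, and integrals of $Z$ against $\pi$ are measurable for the completed $\sigma$-field generated by $Z$. Both follow from the law of large numbers, applied to $Z$ at independent points sampled from $\pi$.

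\subsection{Deterministic Volterra equations}

Let $M_\loc$ consist of the signed measures on $S$ with finite total variation on every $S_T$, and let $L^q_\loc$ consist of the functions that belong to every $L^q(S_T)$. A \emph{drift measure} is a $\mu\in M_\loc$ with $|\mu|(\{0\}\times\R^d)=0$, which is the form in which the assumption on $\mu$ is used in \cite{PC}. Its resolvent is the unique $\rho\in M_\loc$ with $\rho+\mu=\mu*\rho$, and it equals $-\sum_{n\ge1}\mu^{*n}$. Besides \eqref{eta}, we need
\[ \bar\rho:=\sum_{n\ge1}|\mu|^{*n},\qquad \mu^\sharp:=\bar\rho+\bar\rho*\bar\rho=\sum_{n\ge1}n|\mu|^{*n},\qquad \cR(\mu):=\{L-\mu*L\colon L\in\cL(\mu)\}. \]
Note that $|\rho|\le\bar\rho$ and $\eta\le2\bar\rho$. Convolutions are set to zero where they do not converge absolutely.

To measure spatial decay, let $Q_{j,T}:=[0,T]\times(j+[0,1)^d)$ for $j\in\Z^d$, and put
\[ \pi_{j,T}:=|\pi|(Q_{j,T}),\qquad f_{j,T}:=\int_{Q_{j,T}}|f|\,\dd v. \]
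A \emph{gauge} is a continuous, concave and nondecreasing function $\Psi\colon\R_+\to\R_+$ with $\Psi(0)=0$. It is \emph{submultiplicative} if $\Psi(aa')\le C\Psi(a)\Psi(a')$ for all $a,a'\in[0,1]$. We define
\[ M^\Psi:=\Big\{\pi\in M_\loc\colon\sum_{j\in\Z^d}\Psi(\pi_{j,T})<\infty\text{ for all }T\Big\} \]
and write $M^\alpha$ if $\Psi(a)=a^\alpha$. A function belongs to $M^\Psi$ if it is the density of a measure in $M^\Psi$.

\begin{Proposition}\label{det}
Let $\mu$ be a drift measure.
\begin{enumerate}
\item We have $\mu^\sharp\in M_\loc$. If $\Psi$ is a submultiplicative gauge, then $M^\Psi$ is closed under convolution, and $\mu\in M^\Psi$ implies $\mu^\sharp\in M^\Psi$.
\item If $L\in\cL(\mu)$ and $F=L-\mu*L$, then $|\rho|*|F|<\infty$ and $L=F-\rho*F$ almost everywhere.
\item If $\mu^\sharp*|F|<\infty$ almost everywhere, then $F\in\cR(\mu)$.
\end{enumerate}
\end{Proposition}

Parts (2) and (3) are essentially Proposition~2.2(3) of \cite{PC}. Part (1) combines the exponential weighting of \cite{GLS} with the familiar algebra property of amalgam spaces, for which see \cite{SW}.

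\section{Solution to the VOU equation}\label{sol}

From now on, $\mu$ is a drift measure and $g$ is locally $\La$-integrable, as it must be for \eqref{VOU} to make sense. A \emph{solution} is a measurable process $X$ such that, almost surely, $|\mu|*|X|<\infty$ and \eqref{VOU} hold almost everywhere. We say that \eqref{VOU} is \emph{solvable} if for $V=0$ it has a solution with almost all paths in $\cL(\mu)$. For $\pi\in M_\loc$ let
\[ I_T(\pi,f):=\int_{S_T}\int_\R1\wedge\big(|\pi|*f^{[z]}\big)(v)\,\nu(\dd z)\,\dd v, \]
and let $\cI(\pi)$ be the set of all $f$ with $|\pi|*|f|<\infty$ almost everywhere and $I_T(\pi,f)<\infty$ for all $T$.

\begin{Theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] Equation \eqref{VOU} is solvable.
\item[(b)] For some measurable $V$ independent of $\La$, it has a solution with almost all paths in $\cL(\mu)$.
\item[(c)] The equation $k=g+\mu*k$ has a solution $k\in\cL(\mu)$, and this solution satisfies \eqref{crit}.
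\end{enumerate}
If they hold, then $g\in\cI(\rho)$, and $k=g-\rho*g$ is locally $\La$-integrable. Moreover, for an arbitrary measurable $V$, a solution with almost all paths in $\cL(\mu)$ exists if and only if almost all paths of $V$ lie in $\cR(\mu)$. It is unique up to equality almost everywhere and is given by
\begin{equation}\label{formula}
X=V-\rho*V+k*\La .
\end{equation}
\end{Theorem}

Condition (c) does not involve $b$ or $\sigma$, and the $\La$-integrability of $k$ is a conclusion. The space $\cR(\mu)$ contains the forcing terms admitted in \cite{PC}, by Proposition~2.2(3) there. For nonnegative coefficients, the criterion can be written directly in terms of $\mu$ and $g$.

\begin{Corollary}\label{cor1}
\begin{enumerate}
\item If $g\in\cI(\mu^\sharp)$, then \eqref{VOU} is solvable. If $\mu\ge0$ and $g\ge0$, this condition is also necessary.
\item Given $g$ and $\La$, equation \eqref{VOU} is solvable for every drift measure if and only if
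\begin{equation}\label{mean}
\int_{S_T}\int_\R g^{[z]}(v)\,\nu(\dd z)\,\dd v<\infty\quad\text{for all }T,
\end{equation}
that is, if and only if $\E[|(g*\La)(p)|]<\infty$ for all $p$.
\end{enumerate}
\end{Corollary}

When the mean is infinite, some spatial decay of $\mu$ is therefore unavoidable. The right amount is measured by the gauge
\begin{equation}\label{Phi}
\Phi(a):=\int_{|z|>1}(1\wedge a|z|)\,\nu(\dd z)=\int_0^1H\big(1\vee(y/a)\big)\,\dd y,\qquad H(r):=\nu(|z|>r).
\end{equation}
We say that $g$ has \emph{finite range} if, on each $S_T$, it is bounded and has bounded support. Such a function is locally $\La$-integrable for every $\La$.

\begin{Theorem}\label{decay}
Let $g\ne0$.
\begin{enumerate}
\item If \eqref{VOU} is solvable, then $\mu,\rho\in M^\Phi$.
\item Let $\Psi$ be a submultiplicative gauge with $\Phi\le C\Psi$ on $[0,1]$. If $\mu,g\in M^\Psi$ and
\begin{equation}\label{small}
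\int_{S_T}\int_{|z|\le1}g^{[z]}(v)\,\nu(\dd z)\,\dd v<\infty\quad\text{for all }T,
\end{equation}
then \eqref{VOU} is solvable.
\item Let $g$ have finite range. Then $\mu^\sharp\in M^\Phi$ implies solvability. The equivalence ``\eqref{VOU} is solvable $\iff\mu\in M^\Phi$'' holds for all drift measures if and only if $\Phi$ is submultiplicative.
\end{enumerate}
\end{Theorem}

For power tails we obtain a sharp form of Theorem~3.1 of \cite{PC}.

\begin{Corollary}\label{cor2}
Let $\alpha\in(0,1)$, $\beta\in[1,2]$ and $0\ne g\in M^\alpha\cap L^\beta_\loc$. Suppose that $H(r)=O(r^{-\alpha})$ as $r\to\infty$, that $\int_{|z|\le1}|z|^\beta\,\nu(\dd z)<\infty$, and that $\beta=2$ if $\sigma\ne0$. Then $g$ is locally $\La$-integrable, and \eqref{VOU} is solvable whenever $\mu\in M^\alpha$. If $H(r)\asymp r^{-\alpha}$, it is solvable only if $\mu\in M^\alpha$.
\end{Corollary}

\begin{Remark}\label{compare}
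These corollaries contain Theorem~3.1 of \cite{PC}. If $\alpha=1$, then \eqref{PC1} implies \eqref{mean}. Let $\alpha<1$ and $\mu\ne0$, the case $\mu=0$ being trivial. A weight as in \eqref{PC2} is comparable to $\varphi(j)$ on $j+[0,1)^d$, so $\sum_j\varphi(j)^{-\alpha}<\infty$ and $\sum_j\varphi(j)\mu_{j,T}<\infty$. H\"older's inequality yields
\[ \mu\in M^{\alpha/(1+\alpha)}\subseteq M^\alpha. \]
Integrating the last condition of \eqref{PC2} over cells, and using one cell of positive $|\mu|$-mass, gives $g_{j,T}\le C_T/\varphi(j)$. Hence $g\in M^\alpha$. For a drift density of order $|x|^{-q}$ at infinity, \eqref{PC2} thus requires $q>d+d/\alpha$, whereas Corollary~\ref{cor2} requires $q>d/\alpha$.
\end{Remark}

For a class of noises that includes all non-Gaussian stable ones, there is an exact criterion for arbitrary $g$ in which $\mu$ and $g$ appear separately.

\begin{Theorem}\label{tail}
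Suppose that $H(1)>0$ and $H(rr')\le CH(r)H(r')$ for $r,r'\ge1$. Let $g\ne0$, and let $\mu$ have a nonzero absolutely continuous part. Then \eqref{VOU} is solvable if and only if $\mu\in M^\Phi$, $g$ is integrable on bounded sets and
\begin{equation}\label{locint}
\sum_{j\in\Z^d}\int_\R1\wedge\Big(\int_{Q_{j,T}}g^{[z]}\,\dd v\Big)\,\nu(\dd z)<\infty\quad\text{for all }T.
\end{equation}
These conditions are sufficient for singular $\mu$ as well.
\end{Theorem}

\begin{Example}[Stable noise]\label{stable}
Let $\La$ be $\alpha$-stable with $\alpha\in(0,2)$ and any skewness, so that $H(r)=cr^{-\alpha}$ and $g\in L^\alpha_\loc$. Let $g$ and $\mu$ be as in Theorem~\ref{tail}. If $\alpha>1$, then \eqref{mean} holds and the equation is always solvable. Otherwise it is solvable if and only if, for all $T$,
\begin{align*}
&\sum_j\big(\mu_{j,T}^\alpha+g_{j,T}^\alpha\big)<\infty&&(\alpha<1),\\
&\sum_j\Big(\mu_{j,T}\log_+\frac1{\mu_{j,T}}+\int_{Q_{j,T}}|g|\log_+\frac{|g|}{g_{j,T}}\,\dd v\Big)<\infty&&(\alpha=1).
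\end{align*}
Indeed, on $(0,1]$ we have $\Phi(a)\asymp a^\alpha$ and $\Phi(a)\asymp a\log(\ee/a)$, respectively. The inner integral in \eqref{locint} lies between $|z|g_{j,T}-T$ and $|z|g_{j,T}$, which settles $\alpha<1$. For $\alpha=1$, split the $z$-integral at $|z|=1/g_{j,T}$ and use
\[ \int_0^{1/a}(z|g|-1)_+z^{-2}\,\dd z=|g|\log_+(|g|/a)-(|g|-a)_+ . \]
The conditions on $g$ reflect the trichotomy found in \cite{Sam}.

For symmetric Cauchy noise, $\La$-integrability is the same as Lebesgue integrability. So $k*\La$ exists for every $\mu$, but \eqref{VOU} is not solvable if $\mu$ has infinite entropy. Existence of the integral in \eqref{formula} is therefore not the right criterion.
\end{Example}

If $\mu^\sharp\le C_T|\mu|$ on each $S_T$, then \emph{every} solution has paths in $\cL(\mu)$, and our results involve no growth restriction at all. This is the case for the classical drift $-\lambda\Leb_{\R_+}\otimes\delta_0$, for multiples of the heat kernel, and for the next example.

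\begin{Example}[The long-range drift of {\cite[Example~4.7]{PC}}]
Let $d=1$, let $g\neq0$ have finite range, and let $\mu=-\dd t\,f(x)\,\dd x$ with $f$ the standard Cauchy density. Since $f^{*n}\le nf$, we have $\mu^\sharp\le C_T|\mu|$ on $S_T$. Moreover, $\sum_j1\wedge(|z|/(1+j^2))\asymp|z|^{1/2}$ for $|z|>1$. By Theorem~\ref{decay}, a solution for $V=0$ exists if and only if
\[ \int_{|z|>1}|z|^{1/2}\,\nu(\dd z)<\infty, \]
and it is then unique among all solutions. By Remark~\ref{compare}, the conditions of \cite{PC} cover this drift only when $\La$ has a finite mean.
\end{Example}

For general $\mu$, neither uniqueness nor the necessity of (c) survives the removal of the class $\cL(\mu)$.

\begin{Example}[Solutions outside $\cL(\mu)$]
Let $d=1$, $V=0$ and $(\mu*X)(t,x)=\int_0^tX(s,x-1)\,\dd s$, and let $g\ne0$ have finite range. For $j\ge1$ we have $\rho_{j,T}=T^j/j!$ and $\mu^\sharp_{j,T}=T^j/(j-1)!$. By Theorem~\ref{decay} and Stirling's formula, \eqref{VOU} is solvable if and only if
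\[ \int_{|z|>\ee^\ee}\frac{\log|z|}{\log\log|z|}\,\nu(\dd z)<\infty . \]
The same moment occurs for ARMA equations in Banach spaces \cite{Spang}.

Without the restriction to $\cL(\mu)$ there are infinitely many solutions for every $\La$, as a Mittag-Leffler argument shows. The paths of $Y=g*\La$ are integrable on bounded sets by Lemmata~\ref{conv} and \ref{cells}(1) below. For $n\in\N$, choose $\phi_n$ measurably from a countable subset of $C_c^\infty((0,\infty)\times(-n,1-n))$ such that $\int_0^n\int_{-n}^{1-n}|Y-\phi_n|\,\dd x\,\dd t\le2^{-n}$. Put $\phi=\sum_n\phi_n$. The locally finite sum
\[ X_1(t,x):=-\sum_{i\ge1}\partial_t^i\phi(t,x+i) \]
satisfies $X_1-\mu*X_1=\phi$. The remainder $F=Y-\phi$ is integrable on every set $[0,T]\times(-\infty,R]$, so $\mu^\sharp*|F|<\infty$ almost everywhere. Hence $X_1+F-\rho*F$ is a solution. To it we may add the function that equals $\psi^{(n)}(t)$ for $x\in[-n,1-n)$, $n\in\Z$, where $\psi\in C_c^\infty(0,\infty)$ is arbitrary and derivatives of negative order are iterated integrals from $0$.
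\end{Example}

\section{Long-term behavior}\label{long}

Theorem~3.3 of \cite{PC} gives sufficient conditions for convergence in distribution, based on power moments. The following result gives exact conditions, both for convergence and for stationarity. Its first part is the space-time form of the classical criterion for improper stochastic integrals, see \cite{Sato}. We write $\eta_T$ for the restriction of $\eta$ to $S_T$.

\begin{Theorem}\label{stat}
Suppose that \eqref{VOU} is solvable.
\begin{enumerate}
\item Let $V$ have paths in $\cR(\mu)$, and let $(V-\rho*V)(t,x)\to F_\infty(x)$ in probability as $t\to\infty$ for every $x$, with $F_\infty$ deterministic. Let $X$ be given by \eqref{formula}. Then $X(t,x)$ converges in distribution for some $x$ if and only if $m(k)<\infty$ and
\[ \Gamma:=\lim_{t\to\infty}\int_{S_t}\gamma(k)\,\dd v \]
exists in $\R$. In this case the finite-dimensional distributions of $X(t,\cdot)$ converge to those of $x\mapsto F_\infty(x)+\Gamma+\La_0(k(\cdot,x-\cdot))$.
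\item There is a measurable $V$ independent of $\La$, possibly on an enlarged probability space, for which \eqref{VOU} has a strictly stationary solution with paths in $\cL(\mu)$ if and only if $m(k)<\infty$ and
\begin{equation}\label{statcrit}
\int_S\int_\R1\wedge\big(\eta_T*k^{[z]}\big)(v)\,\nu(\dd z)\,\dd v<\infty\quad\text{for all }T.
\end{equation}
With $\La$ extended to $\R\times\R^d$, one such solution is $X(p)=\La_0(k(p-\cdot))$, and the corresponding forcing term is $V=U-\mu*U$ with $U=X-k*\La$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The forcing term in (2) differs from the choice $V=\int_{-\infty}^0\int_{\R^d}g(t-s,x-y)\,\La(\dd s,\dd y)$ at the end of \cite[Theorem~3.3]{PC}. That choice omits the drift contributed by negative times and does not give a stationary solution in general. For example, take $\La=W$, $\mu=-\Leb_{\R_+}\otimes\delta_0$ and $g=\ee^{-t}\bone_{[0,1)^d}(x)$, so that $k=(1-t)g$. Then $X(0,x)$ has variance $1/2$, while the variance of $X(t,x)$ tends to $1/4$.
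\end{Remark}

\begin{Example}[Examples~3.6 and 3.7 of \cite{PC}]
Let $\mu=-\lambda\Leb_{\R_+}\otimes\delta_0$ and $g=\ee^{-\lambda'|x|}$ with $\lambda,\lambda'>0$, so that $k=\ee^{-\lambda t-\lambda'|x|}$. Put $\kappa_n:=\int_{|z|>1}(\log|z|)^n\,\nu(\dd z)$. Since $|\gamma(c)|\le|bc|+\Phi(|c|)$ for $|c|\le1$, direct integration shows that $g$ is locally $\La$-integrable if and only if $\kappa_d<\infty$. In the same way, $m(k)<\infty$ if and only if $\kappa_{d+1}<\infty$, and then $\gamma(k)\in L^1(S)$.

The function $\eta_T*k^{[z]}$ vanishes outside $\{\ee^{\lambda T}|z|k>1\}$. Therefore \eqref{crit} follows from $\kappa_d<\infty$, and \eqref{statcrit} from $\kappa_{d+1}<\infty$. So the model is solvable exactly when $\kappa_d<\infty$. Convergence in distribution and the existence of a stationary solution are both equivalent to $\kappa_{d+1}<\infty$.

For $g=\bone_{\{|x|\le ct\}}\ee^{-\lambda'|x|}$, Theorem~\ref{decay}(3) gives solvability for every $\La$. The kernel $k$ is the previous one composed with the shear $t\mapsto t-|x|/c$, so the long-term condition is again $\kappa_{d+1}<\infty$. In \cite{PC}, both models are treated under a power moment assumption.
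\end{Example}

\begin{Example}[Convergence without a stationary solution]
Let $\nu=\delta_1$, $b=1$, $\sigma=0$ and $\mu=-\Leb_{\R_+}\otimes\delta_0$. Put
\[ k(t,x):=\bone_{[0,1)^d}(x)\sum_{n\ge1}2^n\bone_{[n,n+2^{-n}]}(t),\qquad g:=k-\mu*k . \]
Then $g$ has finite range and \eqref{VOU} is solvable. As $k$ is supported on a set of finite measure and $\gamma=\tau$, the conditions of Theorem~\ref{stat}(1) hold. But $\eta_2*k^{[1]}\ge1/2$ on $[2,\infty)\times[0,1)^d$, so \eqref{statcrit} fails.
\end{Example}

\section{Proofs}\label{proofs}

\subsection{Path integrability and a Fubini theorem}

The parameter $u$ below ranges over $S$, and $\La$ may be defined on $S$ or on $\R\times\R^d$.

\begin{Proposition}\label{key}
Let $\pi$ be a finite signed measure on $S$, and let $\|\cdot\|$ be the norm of $L^1(|\pi|)$. Let $f_u(v)$ be jointly measurable with $m(f_u)\le m_0$ for all $u$, where $0<m_0<\infty$. Put
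\[ Z(u):=\La_0(f_u),\qquad h(v,z):=\int f_u^{[z]}(v)\,|\pi|(\dd u),\qquad J:=\int1\wedge h\,\dd\qf, \]
and let $U$ be a measurable process independent of $\La$.
\begin{enumerate}
\item If $h<\infty$ $\qf$-almost everywhere and $J<\infty$, then $\|Z\|<\infty$ almost surely. Conversely, both conditions hold if $\|U+Z\|<\infty$ almost surely.
\item If $\P[\|U+Z\|>r]<\eps:=\ee^{-4m_0}/24$, then $J$ is bounded by a constant that depends only on $m_0$, $|\pi|(S)$ and $r$.
\item Suppose that the conditions in (1) hold and that $\sup_u\int|\gamma(f_u)|\,\dd v<\infty$. Then $\phi(v):=\int f_u(v)\,\pi(\dd u)$ converges absolutely for almost every $v$, $\phi$ is $\La$-integrable, and
\[ \int\Big(\int f_u\,\dd\La\Big)\,\pi(\dd u)=\int\phi\,\dd\La\quad\text{almost surely.} \]
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $Z=A+B$ with $B(u):=\int\theta(zf_u)\,\dd\pf$. Then $\E[A(u)^2]=m(f_u)$, so
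\begin{equation}\label{Abound}
\E[\|A\|]\le|\pi|(S)\sqrt{m_0}.
\end{equation}
Moreover, $\|B\|\le\int h\,\dd\pf$, which is almost surely finite if $h<\infty$ almost everywhere and $J<\infty$. This proves the first half of (1).

\medskip\noindent\textbf{Step 1: A lower bound.} We claim that
\begin{equation}\label{PZ}
\P\big[\|B\|\ge\ee^{-m_0}J_0/2\big]\ge\ee^{-2m_0}/8\quad\text{whenever }1\le J_0<J.
\end{equation}
Write $\xi=(v,z)$, and let $D_n$ be sets of finite $\qf$-measure that increase to the whole space. Put
\[ \ell(\xi,u):=\frac{\bone_{D_n}(\xi)\,\big(f_u^{[z]}(v)\wedge n\big)}{1\vee\int\big(f_{u'}^{[z]}(v)\wedge n\big)\,|\pi|(\dd u')},\qquad \bar\ell(\xi):=\int\ell(\xi,u)\,|\pi|(\dd u). \]
Since $\bar\ell\uparrow1\wedge h$ as $n\to\infty$, we can fix $n$ such that $J_1:=\int\bar\ell\,\dd\qf\in[J_0,\infty)$. The variable $N(u):=\pf(|zf_u|>1)$ is Poisson distributed with some mean $\lambda(u)\le m_0$. Consider
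\[ G:=\int\bone_{\{N(u)=1\}}\int\ell(\xi,u)\,\pf(\dd\xi)\,|\pi|(\dd u). \]
On $\{N(u)=1\}$ the sum $B(u)$ has a single nonzero term, so $G\le\|B\|$. As $\ell(\cdot,u)$ vanishes outside $\{|zf_u|>1\}$,
\[ \E[G]=\int\ee^{-\lambda(u)}\int\ell(\xi,u)\,\qf(\dd\xi)\,|\pi|(\dd u)\ge\ee^{-m_0}J_1 . \]
On the other hand, $G\le\int\bar\ell\,\dd\pf$ and $\bar\ell\le1$ give $\E[G^2]\le J_1+J_1^2\le2J_1^2$. The Paley-Zygmund inequality $\P[G\ge\E[G]/2]\ge\E[G]^2/(4\E[G^2])$ yields \eqref{PZ}.

\medskip\noindent\textbf{Step 2: Symmetrization.} Let $\La'$ be a copy of $\La$ independent of $(U,\La)$, and let $Z'$ be the corresponding process. Since $\tau$ and $\theta$ are odd, $Z-Z'=\tilde A+\tilde B$ is the process associated with the basis $\La-\La'$. This basis has L\'evy measure $\nu+\nu(-\,\cdot)$. For it, $h$ is unchanged, and $m_0$ and $J$ are replaced by $2m_0$ and $2J$.

We have $\|Z-Z'\|\le\|U+Z\|+\|U+Z'\|$, and the two terms on the right have the same law. Under the hypothesis of (2), Markov's inequality and \eqref{Abound} give
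\[ \P[\|\tilde B\|>2r+r']<3\eps=\ee^{-4m_0}/8,\qquad r':=|\pi|(S)\sqrt{2m_0}/\eps . \]
Comparison with \eqref{PZ} for $\tilde B$ shows that $2J\le1\vee2\ee^{2m_0}(2r+r')$. This proves (2).

Now let $\|U+Z\|<\infty$ almost surely. Then $J<\infty$ by (2), and $\|\tilde B\|<\infty$ almost surely. Suppose that $h=\infty$ on a set $D$ of positive finite intensity for the Poisson measure of $\La-\La'$. Split $\tilde B=\tilde B_D+\tilde B_{D^c}$ into the independent contributions of $D$ and its complement. With positive probability there is no point in $D$, so $\|\tilde B_{D^c}\|<\infty$ almost surely. Hence $\|\tilde B_D\|<\infty$ almost surely. But with positive probability there is exactly one point $\xi$ in $D$, and then $\|\tilde B_D\|=h(\xi)=\infty$. This contradiction completes the proof of (1).

\medskip\noindent\textbf{Step 3: Interchanging the integrals.} We may assume that $|\pi|(S)\le1$. If $\nu\ne0$, then $\int|f_u(v)|\,|\pi|(\dd u)<\infty$ for almost every $v$, because $|zf_u|\le1+f_u^{[z]}$ and $h<\infty$. If $\nu=0$, the same holds because the $f_u$ are bounded in $L^2$. Define
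\[ s_1:=\int\tau(zf_u)\,\pi(\dd u),\qquad s_2:=\int\theta(zf_u)\,\pi(\dd u),\qquad R:=\tau(z\phi)-s_1 . \]
Then $z\phi=s_1+s_2$, $|s_1|\le1$ and $|s_2|\le h$. Consequently $R=\tau(s_1+s_2)-\tau(s_1)$, and
\begin{equation}\label{Rid}
|R|\le2\wedge h,\qquad s_1=\tau(z\phi)-R,\qquad s_2=\theta(z\phi)+R .
\end{equation}
In particular, $R\in L^1(\qf)\cap L^2(\qf)$. By the Cauchy-Schwarz inequality, $\sigma^2\int\phi^2\,\dd v+\int s_1^2\,\dd\qf\le m_0$. Hence $m(\phi)<\infty$.

Next, $|\tau(zf_u)-zf_u\bone_{\{|z|\le1\}}|$ is at most $1$ for $|z|>1$ and equals $f_u^{[z]}$ for $|z|\le1$. For $|z|\le1$ we have $h(v,z)\le(1\vee h(v,1))(1\wedge h(v,z))$, so $\int_{|z|\le1}h(v,z)\,\nu(\dd z)<\infty$ for almost every $v$. Fubini's theorem therefore gives
\begin{equation}\label{gid}
\int\gamma(f_u(v))\,\pi(\dd u)=\gamma(\phi(v))-\int_\R R(v,z)\,\nu(\dd z)\quad\text{for almost every }v.
\end{equation}
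Thus $\gamma(\phi)\in L^1$, and $\phi$ is $\La$-integrable.

Finally, integrate the representation \eqref{LI} of $\int f_u\,\dd\La$ against $\pi$. The ordinary Fubini theorem applies to the deterministic term and to $B$. The two terms of $A$ are bounded linear maps between $L^2$-spaces and so commute with Bochner integrals. By \eqref{Rid} and \eqref{gid}, the result is
\[ \int\phi\,\dd\La-\int R\,\dd\qf-\int R\,\dd(\pf-\qf)+\int R\,\dd\pf, \]
and the last three terms cancel.
\end{proof}

\begin{Lemma}\label{conv}
Let $f$ be locally $\La$-integrable and $\pi\in M_\loc$.
\begin{enumerate}
\item If $f\in\cI(\pi)$, then $\pi*f$ is locally $\La$-integrable and, for every $p$, almost surely
\[ (|\pi|*|f*\La|)(p)<\infty,\qquad (\pi*(f*\La))(p)=((\pi*f)*\La)(p). \]
\item If $U$ is measurable and independent of $\La$, and almost surely $|\pi|*|U+f*\La|<\infty$ almost everywhere, then $f\in\cI(\pi)$.
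\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $p=(t,x)$ and apply Proposition~\ref{key} to the restriction of $\pi$ to $S_t$ and to $f_u(v)=f(p-u-v)$, $v\in S$. Both $m(f_u)$ and $\int|\gamma(f_u)|\,\dd v$ are bounded in $u$. Furthermore, $h(v,z)=(|\pi|*f^{[z]})(p-v)$ and $J=I_t(\pi,f)$. If $\nu\ne0$, then $h<\infty$ $\qf$-almost everywhere if and only if $|\pi|*|f|<\infty$ almost everywhere on $S_t$. If $\nu=0$, both statements are true, since $f\in L^2_\loc$. This proves (1).

In (2), the convolution is almost surely finite at almost every $p$, hence at points with arbitrarily large $t$. At these points we apply the converse part of Proposition~\ref{key}(1) with the process $u\mapsto U(p-u)+\int\gamma(f_u)\,\dd v$ in place of $U$.
\end{proof}

\subsection{Proofs for Section~\ref{sol}}

Throughout, $Y:=g*\La$. Note that $\cI(\pi)\subseteq\cI(\pi')$ if $|\pi'|\le|\pi|$.

\begin{proof}[Proof of Theorem~\ref{main}]
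(c)$\Rightarrow$(a). By Proposition~\ref{det}(2), $|\rho|*|g|<\infty$ almost everywhere and $k=g-\rho*g$. With $K:=1+|\mu|(S_T)$, the identity $g=k-\mu*k$ gives $|zg|\le K+k^{[z]}+|\mu|*k^{[z]}$ on $S_T$. Therefore
\[ |\rho|*g^{[z]}\le K\,|\rho|*\bone_{\{|zg|>1\}}+\eta*k^{[z]}\quad\text{on }S_T, \]
and
\[ I_T(\rho,g)\le K|\rho|(S_T)\,m(g\bone_{S_T})+I_T(\eta,k)<\infty . \]
So $g\in\cI(\rho)$. By Lemma~\ref{conv}(1), $\rho*g$ is locally $\La$-integrable, and hence so is $k$. Since $k\in\cI(\eta)\subseteq\cI(\mu)$, the same lemma shows that $X_0:=k*\La$ has paths in $\cL(\mu)$ and that
\[ \mu*X_0=(\mu*k)*\La=X_0-Y . \]

The implication (a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). Let $X$ be the solution. By Proposition~\ref{det}(2), almost surely $|\rho|*|V+Y|<\infty$ and $X=V+Y-\rho*(V+Y)$ almost everywhere. Lemma~\ref{conv}(2) gives $g\in\cI(\rho)$. By Lemma~\ref{conv}(1), $k:=g-\rho*g$ is locally $\La$-integrable, $|\rho|*|Y|$ and hence $|\rho|*|V|$ are finite almost everywhere, and
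\begin{equation}\label{split}
X=U+k*\La,\qquad U:=V-\rho*V .
\end{equation}
The process $U$ is independent of $\La$, and $\eta*|X|<\infty$ almost everywhere. A second application of Lemma~\ref{conv}(2) gives $k\in\cI(\eta)$. That is, $k\in\cL(\mu)$ and \eqref{crit} holds.

It remains to check the equation for $k$. Both terms in \eqref{split} have paths in $\cL(\mu)$. Inserting \eqref{split} into \eqref{VOU}, we find for almost every $p$ that
\[ ((k-\mu*k-g)*\La)(p)=(V-U+\mu*U)(p)\quad\text{almost surely.} \]
The left-hand side is a functional of $\La$ and the right-hand side is independent of $\La$, so both are constant. The Gaussian variance and the L\'evy measure of the left-hand side then vanish. As $\La$ is not deterministic, $k-\mu*k-g=0$ almost everywhere.

For the final assertion, note that $X$ is a solution in $\cL(\mu)$ if and only if $L=X-X_0$ lies in $\cL(\mu)$ and satisfies $L-\mu*L=V$. Now apply Proposition~\ref{det}(2).
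\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
(1) If $g\in\cI(\mu^\sharp)$, then $Y$ has paths in $\cR(\mu)$ by Lemma~\ref{conv}(1) and Proposition~\ref{det}(3). Thus $Y-\rho*Y$ is a solution in $\cL(\mu)$.

Conversely, let $\mu,g\ge0$ and let \eqref{VOU} be solvable. Then $\rho=-\bar\rho$ and $k=g+\bar\rho*g$, so $\mu^\sharp*g=\bar\rho*k<\infty$ almost everywhere. The function $\psi:=\bar\rho*g^{[z]}$ satisfies $\psi\le|z|k$, hence $\psi\le(1\wedge\psi)+k^{[z]}$. It follows that
\[ \mu^\sharp*g^{[z]}=\psi+\bar\rho*\psi\le\psi+\bar\rho*(1\wedge\psi)+\bar\rho*k^{[z]}. \]
By Theorem~\ref{main}, $I_T(\mu^\sharp,g)\le(1+\bar\rho(S_T))I_T(\rho,g)+I_T(\eta,k)<\infty$.

(2) By \eqref{LI}, $Y(p)$ is the sum of a square-integrable and a compound Poisson variable. So \eqref{mean} is equivalent to the finiteness of $\E[|Y(p)|]$ for all $p$, and it makes this function bounded on each $S_T$. Then $\mu^\sharp*|Y|<\infty$ almost everywhere for every $\mu$, and Proposition~\ref{det}(3) applies.

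Suppose that \eqref{mean} fails for some $T$. By monotone convergence, there are $N_n\in\N$ and $R_n>0$ such that, with $a_n:=2^{-n}/N_n$,
\[ N_n\int_{[0,T]\times[-R_n,R_n]^d}\int_\R1\wedge\big(a_ng^{[z]}(v)\big)\,\nu(\dd z)\,\dd v\ge n . \]
Let $e_1$ be the first unit vector and $\mu:=\delta_1\otimes\sum_n a_n\sum_{i=1}^{N_n}\delta_{3iR_ne_1}$. This is a drift measure of mass one. For fixed $n$, the translates of $[-R_n,R_n]^d$ by $3iR_ne_1$ are disjoint, so $I_{T+1}(\mu,g)\ge n$. As $n$ is arbitrary and $|\rho|\ge\mu$, we have $g\notin\cI(\rho)$. By Theorem~\ref{main}, the equation is not solvable.
\end{proof}

To express $\cI(\pi)$ through cell masses, we define
\[ w_j(z):=\int_{Q_{j,T}}f^{[z]}\,\dd v,\qquad \Phi_{f,T}(a):=\sum_{j\in\Z^d}\int_\R1\wedge(aw_j(z))\,\nu(\dd z). \]
Condition \eqref{locint} then reads $\Phi_{g,T}(1)<\infty$. Since $w_j(z)\le|z|f_{j,T}$,
\begin{equation}\label{Phibound}
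\Phi_{f,T}(a)\le a\int_{S_T}\int_{|z|\le1}f^{[z]}(v)\,\nu(\dd z)\,\dd v+\sum_j\Phi(af_{j,T}).
\end{equation}

\begin{Lemma}\label{cells}
Let $f$ be locally $\La$-integrable and $\pi\in M_\loc$.
\begin{enumerate}
\item If $f$ is integrable on bounded sets and $\sum_i\Phi_{f,T}(\pi_{i,T})<\infty$ for all $T$, then $f\in\cI(\pi)$.
\item If $0\ne f\in\cI(\pi)$, then $\pi\in M^\Phi$.
\item If $f\in\cI(\pi)$ and $\pi$ has a nonzero absolutely continuous part, then $f$ is integrable on bounded sets and $\Phi_{f,T}(1)<\infty$ for all $T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) On $S_T$, the function $|\pi|*f^{[z]}$ is the sum over $i,j\in\Z^d$ of the convolutions of $\bone_{Q_{i,T}}|\pi|$ with $\bone_{Q_{j,T}}f^{[z]}$. Each term is carried by a subset of $S_T$ of measure $2^dT$ and has integral at most $\pi_{i,T}w_j(z)$. By the subadditivity of $a\mapsto1\wedge a$,
\[ I_T(\pi,f)\le(1+2^dT)\sum_i\Phi_{f,T}(\pi_{i,T})<\infty . \]
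If $\nu\ne0$, there is a $z\ne0$ with $\sum_{i,j}1\wedge(\pi_{i,T}w_j(z))<\infty$. All $w_j(z)$ are finite, so $\sum_{i,j}\pi_{i,T}w_j(z)<\infty$. Hence $|\pi|*f^{[z]}$, and with it $|\pi|*|f|$, is finite almost everywhere on $S_T$. If $\nu=0$, this follows from $f\in L^2_\loc$.

For (2) and (3) we use the following observation. Let $0\le\psi_j\le c_j<\infty$ and $\int\psi_j\,\dd v=\kappa c_j$, and suppose that at each point at most $2^d$ of the $\psi_j$ are nonzero. Since $1\wedge\psi_j\ge(1\wedge c_j)\psi_j/c_j$ for $c_j>0$,
\begin{equation}\label{overlap}
\int1\wedge\sum_j\psi_j\,\dd v\ge2^{-d}\kappa\sum_j1\wedge c_j .
\end{equation}

(2) Choose $\eps\in(0,1]$ and a set $F$ of positive measure, contained in some $Q_{l,T_0}$, on which $|f|\ge2\eps$. For $|z|>1/\eps$ we have $f^{[z]}\ge\eps|z|\bone_F$. Apply \eqref{overlap} to $\psi_j=\eps|z|(\bone_{Q_{j,T}}|\pi|)*\bone_F$, with $c_j=\eps|z|\pi_{j,T}$ and $\kappa=|F|$. This gives
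\[ I_{T+T_0}(\pi,f)\ge2^{-d}\eps|F|\sum_j\int_{|z|>1/\eps}1\wedge(|z|\pi_{j,T})\,\nu(\dd z). \]
The range $1<|z|\le1/\eps$ contributes at most $C|\pi|(S_T)$ to $\sum_j\Phi(\pi_{j,T})$. So this sum is finite.

(3) There are $\eps\in(0,1]$ and a set $F\subseteq Q_{l,T_0}$ of positive measure with $|\pi|\ge\eps\bone_F\Leb$. Thus $\bone_F*|f|<\infty$ almost everywhere. Let $D$ be bounded, and let $D'$ be a box containing $D+F$. For large $N$, the set $G:=\{p\in D'\colon(\bone_F*|f|)(p)\le N\}$ satisfies $|D'\setminus G|<|F|/2$. Then
\[ N|D'|\ge\int_G\bone_F*|f|\,\dd p\ge\int_D|f(v)|\,|(v+F)\cap G|\,\dd v\ge\frac{|F|}2\int_D|f|\,\dd v . \]
So $f$ is integrable on bounded sets. Now \eqref{overlap} with $\psi_j=\eps\bone_F*(\bone_{Q_{j,T}}f^{[z]})$ and $c_j=\eps w_j(z)$ yields $I_{T+T_0}(\pi,f)\ge2^{-d}\eps|F|\Phi_{f,T}(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decay}]
(1) By Theorem~\ref{main}, $k\in\cI(\eta)$, and $k\ne0$ because $g=k-\mu*k$. Lemma~\ref{cells}(2) gives $\eta\in M^\Phi$.

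(2) The gauge $\Psi_1(a):=\Psi(1\wedge a)+a$ defines the same space as $\Psi$ and is submultiplicative on all of $\R_+$, see Appendix~\ref{app}. Also $\Phi\le C\Psi_1$ on $\R_+$. Hence \eqref{Phibound}, \eqref{small} and $g\in M^\Psi$ imply $\Phi_{g,T}\le C_T\Psi_1$. Since $\mu^\sharp\in M^\Psi$ by Proposition~\ref{det}(1), Lemma~\ref{cells}(1) gives $g\in\cI(\mu^\sharp)$. Corollary~\ref{cor1}(1) applies.

(3) If $g$ has finite range, then \eqref{small} holds and only finitely many $g_{j,T}$ are nonzero. So \eqref{Phibound} gives $\Phi_{g,T}(a)\le C_T(a+\Phi(a))$, and $\mu^\sharp\in M^\Phi$ implies solvability as in (2). If $\Phi$ is submultiplicative, the equivalence follows from (1) and (2).

If $\Phi$ is not submultiplicative, there are $a_n,a_n'\in(0,1]$ with $\Phi(a_na_n')>8^n\Phi(a_n)\Phi(a_n')$. By monotonicity, $\Phi(a_n)$ and $\Phi(a_n')$ are smaller than $8^{-n}$. Put
\[ N_n:=\lfloor2^{-n}/\Phi(a_n)\rfloor,\qquad N_n':=\lfloor2^{-n}/\Phi(a_n')\rfloor . \]
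Let $\chi$ be a measure on $\R^d$ that has, for every $n$, $N_n$ atoms of mass $a_n$ and $N_n'$ atoms of mass $a_n'$, all at distinct points of $\{2^ie_1\colon i\in\N\}$. Then $\sum_j\Phi(\chi(\{j\}))\le2$, and $\chi$ is finite because $\Phi(a)\ge a\Phi(1)$ on $[0,1]$. So $\mu:=\Leb_{\R_+}\otimes\chi\in M^\Phi$.

Sums of two distinct powers of $2$ are distinct, so $\chi*\chi$ has $N_nN_n'$ atoms of mass at least $a_na_n'$. From $|\rho|\ge\mu*\mu$ we get $\rho_{j,2}\ge(\chi*\chi)(\{j\})$. Therefore
\[ \sum_j\Phi(\rho_{j,2})\ge N_nN_n'\Phi(a_na_n')\ge2^{n-2}\quad\text{for all }n. \]
By (1), the equation is not solvable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
By \eqref{Phi}, $\Phi(a)\le Ca^\alpha$. Moreover $(|c|-1)_+\le|c|^\beta$, which gives \eqref{small} as well as
\[ |\gamma(c)|+\int_\R\tau(cz)^2\,\nu(\dd z)\le C(|c|^\alpha+|c|+|c|^\beta). \]
By Jensen's inequality, $g\in M^\alpha$ implies $g\in L^\alpha_\loc\cap L^1_\loc$. So $g$ is locally $\La$-integrable, and Theorem~\ref{decay}(2) applies with $\Psi(a)=a^\alpha$. The necessity follows from Theorem~\ref{decay}(1), since $\Phi(a)\ge H(1/a)$ for $a\le1$.
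\end{proof}

\begin{proof}[Proof of Theorem~\ref{tail}]
For $r\ge1$ and $a\in(0,1]$, the assumption on $H$ yields
\begin{equation}\label{tailest}
\int_{|z|>r}1\wedge\frac{a|z|}r\,\nu(\dd z)=\int_0^1H\big(r(1\vee(y/a))\big)\,\dd y\le CH(r)\Phi(a).
\end{equation}
Splitting the integral for $\Phi(aa')$ at $|z|=1/a'$, we obtain $\Phi(aa')\le a\Phi(a')+CH(1/a')\Phi(a)$. Since $a\le\Phi(a)/\Phi(1)$ and $H(1/a')\le\Phi(a')$, the gauge $\Phi$ is submultiplicative.

\medskip\noindent\textbf{Claim.} If $f$ is locally $\La$-integrable and integrable on bounded sets, and $\Phi_{f,T}(1)<\infty$ for all $T$, then $f\in\cI(\pi)$ for every $\pi\in M^\Phi$.

\medskip
By Lemma~\ref{cells}(1) and concavity, it suffices to show that $\Phi_{f,T}\le C_T\Phi$ on $[0,1]$. Discard the cells with $f_{j,T}=0$ and put $r_j:=(T+1)/f_{j,T}$. Recall that $|z|f_{j,T}-T\le w_j(z)\le|z|f_{j,T}$.

For $|z|\le r_j$ we have $w_j(z)\le T+1$, so $aw_j(z)\le a(T+1)(1\wedge w_j(z))$. These ranges contribute at most $a(T+1)\Phi_{f,T}(1)\le C_T\Phi(a)$ to $\Phi_{f,T}(a)$.

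For $|z|>r_j$ we have $w_j(z)>1$, so $\sum_jH(r_j)\le\Phi_{f,T}(1)<\infty$. If $r_j\ge1$, this range contributes at most $C(T+1)H(r_j)\Phi(a)$ by \eqref{tailest}, and these bounds are summable. Because $H(1)>0$, only finitely many $r_j$ are smaller than $1$. For each of them, the contribution is at most $af_{j,T}H(r_j)+\Phi(af_{j,T})\le C_T\Phi(a)$. The claim follows.

If the conditions of the theorem hold, then $\mu^\sharp\in M^\Phi$ by Proposition~\ref{det}(1). The claim gives $g\in\cI(\mu^\sharp)$, and \eqref{VOU} is solvable by Corollary~\ref{cor1}(1).

Conversely, suppose that \eqref{VOU} is solvable. Then $\mu\in M^\Phi$ by Theorem~\ref{decay}(1). Since $k\in\cI(\mu)$, Lemma~\ref{cells}(3) shows that the claim applies to $k$. Let $\varkappa$ be Lebesgue measure on $Q_{0,1}$ and $\pi:=\varkappa+\varkappa*|\mu|\in M^\Phi$. Then $k\in\cI(\pi)$. From $Y=k*\La-\mu*(k*\La)$ and Lemma~\ref{conv}(1) we obtain, almost surely,
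\[ \varkappa*|Y|\le\pi*|k*\La|<\infty\quad\text{almost everywhere.} \]
Thus $g\in\cI(\varkappa)$ by Lemma~\ref{conv}(2), and Lemma~\ref{cells}(3) gives the conditions on $g$.
\end{proof}

\subsection{Proofs for Section~\ref{long}}

\begin{proof}[Proof of Theorem~\ref{stat}]
Put $X_0:=k*\La$. We first show that $m(k)<\infty$ if there are $\delta>0$ and points $p_n=(t_n,x_n)$ with $t_n\to\infty$ such that
\begin{equation}\label{cf}
\big|\E\big[\ee^{\mathrm{i}yX_0(p_n)}\big]\big|\ge1/2\quad\text{for all }y\in[0,\delta]\text{ and all }n.
\end{equation}
Indeed, \eqref{cf} means that
\[ \int_{S_{t_n}}\Big(\frac{\sigma^2y^2k^2}2+\int_\R\big(1-\cos(yzk)\big)\,\nu(\dd z)\Big)\,\dd v\le\log2 . \]
Averaging over $y\in[0,\delta]$ and using $1-\sin(c)/c\ge(1\wedge c^2)/7$, we see that $m(k\bone_{S_{t_n}})$ is bounded.

(1) By Slutsky's theorem we may assume that $V=0$. Convergence in distribution implies \eqref{cf}, so in either direction of the proof we have $m(k)<\infty$. By time reversal, $X_0(t,\cdot)$ has the same finite-dimensional distributions as
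\[ x\mapsto\int_{S_t}\gamma(k)\,\dd v+\La_0\big(\bone_{S_t}k(\cdot,x-\cdot)\big). \]
The second term converges in probability to $\La_0(k(\cdot,x-\cdot))$. Hence the sum converges in distribution exactly when the first term has a finite limit.

(2) Assume the two conditions and extend $\La$ to $\R\times\R^d$. The process $X(p)=\La_0(k(p-\cdot))$ is strictly stationary. For $p=(t,x)\in S$, apply Proposition~\ref{key}(1) with $\pi=\eta_t$ and $f_u=k(p-u-\cdot)$. Here $h<\infty$ almost everywhere because $k\in\cL(\mu)$, and $J<\infty$ by \eqref{statcrit}. So the restriction of $X$ to $S$ has paths in $\cL(\mu)$. The same is then true of
\[ U(p):=X(p)-X_0(p)=\La_0\big(\bone_{(-\infty,0)\times\R^d}\,k(p-\cdot)\big)-\int_{S_t}\gamma(k)\,\dd v . \]
This process is independent of the restriction of $\La$ to $S$. Hence $V:=U-\mu*U$ is independent of it too, and $X$ solves \eqref{VOU} with this $V$.

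Conversely, let $X$ be a strictly stationary solution with paths in $\cL(\mu)$, for some $V$ independent of $\La$. By \eqref{split}, $X=U+X_0$ almost everywhere, with $U$ independent of $\La$. For almost every $p$ we thus have
\[ \big|\E\big[\ee^{\mathrm{i}yX_0(p)}\big]\big|\ge\big|\E\big[\ee^{\mathrm{i}yX(p)}\big]\big|, \]
and the right-hand side does not depend on $p$. This gives \eqref{cf}, so $m(k)<\infty$.

Fix $T$ and put $m_0:=1+m(k)$. By stationarity, the law of $N(p):=\int_{S_T}|X(p-u)|\,\eta(\dd u)$ is the same for all $p=(t,x)$ with $t\ge T$. As $X$ has paths in $\cL(\mu)$, this variable is almost surely finite. Choose $r$ with $\P[N(p)>r]<\ee^{-4m_0}/24$. For almost every such $p$, almost surely, $X(p-u)=U(p-u)+X_0(p-u)$ for $\eta_T$-almost all $u$.

Now apply Proposition~\ref{key}(2) with $\pi=\eta_T$ and $f_u=\bone_Sk(p-u-\cdot)$, absorbing the deterministic part of $X_0$ into $U$. It bounds $J=I_t(\eta_T,k)$ by a constant that does not depend on $t$. Letting $t\to\infty$ proves \eqref{statcrit}.
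\end{proof}

\appendix
\section{Proof of Proposition~\ref{det}}\label{app}

(1) Let $\Psi$ be submultiplicative with constant $C$, and put $K:=1\vee C$ and $\Psi_1(a):=\Psi(1\wedge a)+a$. The cell masses of a measure in $M_\loc$ are summable, so $M^{\Psi_1}=M^\Psi$. We have
\[ \Psi_1(aa')\le K\Psi_1(a)\Psi_1(a')\quad\text{for all }a,a'\ge0 . \]
For $a,a'\le1$ this is immediate. For $a\ge1$, concavity gives $\Psi_1(aa')\le a\Psi_1(a')\le\Psi_1(a)\Psi_1(a')$, and the case $a'\geq1$ is symmetric.

Fix $T$ and set $[\pi]:=\sum_j\Psi_1(\pi_{j,T})$. This functional is countably subadditive, as $\Psi_1$ is. Within $S_T$, the sum of two cells meets at most $2^d$ cells, so
\[ [\pi*\pi']\le2^d\sum_{i,j}\Psi_1(\pi_{i,T}\pi'_{j,T})\le2^dK[\pi][\pi'] . \]
Hence $M^\Psi$ is closed under convolution.

Let $\mu\in M^\Psi$ and $\mu_\lambda:=\ee^{-\lambda t}|\mu|$. Since $|\mu|(\{0\}\times\R^d)=0$, dominated convergence gives $[\mu_\lambda]\to0$ as $\lambda\to\infty$. Choose $\lambda$ with $2^dK[\mu_\lambda]\le1/2$. Then $[\mu_\lambda^{*n}]\le2^{-n}$. On $S_T$ we have $|\mu|^{*n}\le\ee^{\lambda T}\mu_\lambda^{*n}$, so
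\[ [\mu^\sharp]\le\ee^{\lambda T}\sum_{n\ge1}n2^{-n}<\infty . \]
The choice $\Psi=0$ shows that $\mu^\sharp\in M_\loc$ for every drift measure.

(2) We have $|\rho|*|F|\le\eta*|L|<\infty$ almost everywhere. By Fubini's theorem,
\[ \rho*F=(\rho-\rho*\mu)*L=-\mu*L, \]
and so $F-\rho*F=L$.

(3) The function $L:=F-\rho*F$ satisfies $\eta*|L|\le2\bar\rho*(|F|+\bar\rho*|F|)=2\mu^\sharp*|F|$, so $L\in\cL(\mu)$. Again by Fubini's theorem, $L-\mu*L=F-(\rho+\mu-\mu*\rho)*F=F$. \qed

\end{document}
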